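\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}

\begin{document}
\title{\Large\bf An Integral Criterion for Stable Blow-up of Smooth Solutions to the Compressible Navier--Stokes Equations of a van der Waals Fluid without Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove a blow-up criterion for the three-dimensional compressible Navier--Stokes equations with constant viscosities and the isothermal van der Waals pressure law. The initial data are smooth and spherically symmetric, and their density is bounded away from vacuum and from close packing. Apart from upper bounds on the energy and on the data near the center, the only requirement is that one weighted integral of the inward momentum be large. The life span is then at most a constant divided by this integral. The data need not be close to any special profile. They fill an open set in the symmetric class, and they may have constant density and arbitrarily small energy. In contrast with self-similar implosions, the density at the center stays close to its initial value up to the blow-up time. The proof shows that a converging viscous front obeys Rayleigh's law of cavity collapse on every scale that it reaches.

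\section{Introduction}

A barotropic viscous compressible fluid in $\mathbb R^3$ is governed by
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho\bu)=0,\\[2pt]
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=\dv\mathcal T,
\end{array}\right.
\end{equation}
where $\rho$ is the density, $\bu$ is the velocity and $\mathcal T=\mu(\nabla\bu+(\nabla\bu)^t)+\lambda\dv\bu\,I$. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$. We consider the state equation
\begin{equation}\label{EOS}
p(\rho)=\frac{a\rho}{1-b\rho}+p_0(\rho),\qquad a,b>0,\quad p_0\in C^\infty([0,1/b]).
\end{equation}
For $p_0=-a'\rho^2$ this is the van der Waals law at any fixed temperature. For $p_0=0$ it is the isothermal gas with co-volume $b$, which may be arbitrarily small. We prescribe
\begin{equation}\label{data}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad (\rho_0,\bu_0)\to(\bar\rho,0)\ \text{ as }|x|\to\infty,\qquad 0<\bar\rho<1/b .
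\end{equation}
Weak solutions and weak--strong uniqueness for pressure laws of this hard-sphere type are studied in \cite{FZ,FLN,Ch}.

For the Euler equations, Sideris \cite{Si} showed that a smooth perturbation of a constant state breaks down whenever a weighted integral of its momentum is large. It is natural to ask for a criterion of the same kind when viscosity is present. Xin \cite{Xin} proved blow-up for viscous gases whose density has compact support, and Cho and Jin \cite{CJ} and Xin and Yan \cite{XY} extended this result. In all these works vacuum is essential. Rozanova \cite{Ro} and Jiu, Wang and Xin \cite{JWX} sought to remove the vacuum regions by using the moment of inertia. Their arguments need finite total mass, and they assume that the solution decays rapidly at infinity at all later times. They do not apply when $\bar\rho>0$.

Blow-up with positive density has since been obtained by perturbing self-similar implosions of the Euler equations. This was done for ideal gases by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and in \cite{BCG,CGSS,SWWZ}, by Chen, Liu and Zhu \cite{CLZ} for degenerate viscosities, and by Gu and Huang \cite{GH} with heat conduction. In these constructions the data are close to a special profile, and finitely many unstable modes have to be tuned. Stable implosions are known for the inviscid equations \cite{CSV}. For degenerate viscosities, vacuum can also form at a wall \cite{HL}. For constant viscosities and positive density, we know of no result in the literature that gives an integral criterion, or an open set of data that blow up.

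In this paper we prove such a criterion for \eqref{NS}--\eqref{data} in spherical symmetry. We replace the moment of inertia $\int\rho|x|^2dx$ by a truncation of the potential $\int\rho|x|^{-1}dx$. This quantity is bounded because $\rho<1/b$. It is also almost convex in time as long as the density at the center remains near its initial value. Hence, for large inward momentum, the center must be compressed within a short time, unless the solution has already ceased to exist.

The main work is to show that the center cannot be compressed while the solution is smooth. The incoming flow drives a front into the core and packs the fluid behind it. We prove that at high Reynolds number the packed fluid moves as an incompressible shell. The Reynolds number of such a shell grows like a negative power of its radius. The same argument therefore applies on the next smaller scale, and so on indefinitely. For incompressible liquids this cumulation goes back to Rayleigh \cite{Ra}, and Zababakhin \cite{Za} observed that viscosity need not stop it.

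Several tools are borrowed. We use the pointwise formula of Kazhikhov and Shelukhin \cite{KS} and the density gradient estimate of Kanel' \cite{Ka}. We combine entropies of the Euler equations with the physical viscosity, as Chen and Perepelitsa \cite{CP} do. The entropies are those of isothermal gas dynamics (see \cite{LS}), written by means of Kac's formula for the telegraph equation \cite{Kac}. The exclusion of rebound rests on a two-point functional in the spirit of Kruzhkov's doubling of variables and Bony's interaction functional.

Section 2 contains the main results. In Section 3 we derive the basic identities and reduce the theorems to one statement about the limit of high Reynolds number. That statement is proved in Section 4.

\section{Main Results}

We choose the units of density, velocity and length so that $a=b=2\mu+\lambda=1$. We write $r=|x|$, $\rho=\rho(r,t)$ and $\bu=u(r,t)x/r$. The criterion involves two quantities:
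\begin{equation}
\left\{\begin{array}{ll}
\displaystyle F=-\int_0^\infty\rho_0u_0\,dr=-\frac1{4\pi}\int_{\mathbb R^3}\rho_0\bu_0\cdot\frac{x}{|x|^3}\,dx&\text{(inward momentum weight)},\\[10pt]
\displaystyle E=\int_0^\infty\big(\rho_0u_0^2+(\rho_0-\bar\rho)^2\big)r^2\,dr&\text{(energy)}.
\end{array}\right.
\end{equation}

\begin{Definition}
A \emph{smooth solution} on $[0,T]$ is a spherically symmetric solution of \eqref{NS}--\eqref{data} with $(\rho-\bar\rho,\bu)\in C([0,T];H^4(\mathbb R^3))$ and $0<\inf\rho\le\sup\rho<1$. The \emph{life span} $T^*$ is the supremum of such $T$.
\end{Definition}

For spherically symmetric data in this class, the classical local theory gives a unique solution for a short time (see e.g.\ \cite{Na,CCK}). No further assumption on the solution is made.

\begin{Theorem}\label{T1}
Let $0<\kappa<1/2$ and $N\ge1$. There are constants $F_*$ and $C$, depending only on $\kappa$, $N$ and $p_0$, with the following property. Let $(\rho_0-\bar\rho,\bu_0)\in H^4(\mathbb R^3)$ be spherically symmetric, and suppose that for some $L\in(0,1]$
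\begin{equation}\label{H}
\kappa\le\rho_0\le1-\kappa,\qquad L\int_0^L\big(u_0^2+(\rho_0')^2\big)dr\le N,\qquad E\le NLF^2 .
\end{equation}
If $F\ge F_*$, then $T^*\le CL^2/F$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let the assumptions of Theorem \ref{T1} hold, and let $\sigma=\kappa/8$. Denote by $r(y,t)$ the radius at time $t$ of the particle that starts at radius $y$. There is $c=c(\kappa,N,p_0)>0$ such that
\[
\Big|\log\frac{\rho(r(y,t),t)}{\rho_0(y)}\Big|\le\frac\kappa8\qquad\text{for }\ 0\le t<T^*,\quad 0\le y\le cL\Big(1-\frac t{T^*}\Big)^{\frac1{2+\sigma}} .
\]
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $(\rho_0-\bar\rho,\mathbf w)\in H^4(\mathbb R^3)$ be spherically symmetric, with $0<\inf\rho_0\le\sup\rho_0<1$. Assume that $\mathbf w$ vanishes near the origin and that $\int\rho_0\,\mathbf w\cdot x|x|^{-3}dx<0$.
\begin{itemize}
\item[(i)] For every large $K$, all spherically symmetric data in an $H^4$-neighborhood of $(\rho_0,K\mathbf w)$ have life span at most $C/K$.
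\item[(ii)] If $\rho_0\equiv\bar\rho$ and $K$ is large, the data $(\bar\rho,KL^{-1}\mathbf w(x/L))$ blow up for all sufficiently small $L$. Their energy is $O(L)$.
\end{itemize}
\end{Corollary}

\begin{Remark}
Neither $\kappa^{-1}$ nor $N$ is restricted. The fluid may be very dilute, the velocity may change sign, and the pressure need not be monotone. No smallness is required near the center. The threshold $F_*$ comes from a compactness argument, so it is not explicit.
\end{Remark}

\begin{Remark}
In \cite{MRRS,BCG,GH} the singularity forms by compression of the center. Theorem \ref{T2} excludes this here. The uncompressed ball shrinks no faster than $(T^*-t)^{1/(2+\sigma)}$, which is eventually much larger than the viscous length $(T^*-t)^{1/2}$.
\end{Remark}

\begin{Remark}
The results have two limitations. First, the co-volume is essential, and the ideal gas ($b=0$) is not covered. Second, we do not locate the first singular point. The front cannot reach the center while the solution is smooth, but we do not exclude that smoothness is lost at a positive radius before the front arrives.
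\end{Remark}

\section{The Proof of Theorems \ref{T1}--\ref{T2}}

We shall rescale several times. We therefore allow a viscosity $2\mu+\lambda=\nu$ and a pressure $\eps^2p$. If lengths are measured in units $\Lambda$ and times in units $\tau$, then $(\nu,\eps)$ becomes $(\nu\tau/\Lambda^2,\eps\tau/\Lambda)$, and the energy is multiplied by $\tau^2/\Lambda^5$. Taking $\Lambda=L$ and $\tau=L^2$ reduces the theorems to the case
\begin{equation}\label{orig}
L=1,\qquad\nu=1,\qquad\eps\le1,\qquad\int_0^\infty\big(\rho_0u_0^2+\eps^2(\rho_0-\bar\rho)^2\big)r^2dr\le NF^2 .
\end{equation}

We use the mass coordinate $m=\int_0^r\rho s^2ds$ and write
\[
v=1/\rho=1+X,\qquad j=r^2u,\qquad d=\dv\bu .
\]
Let $X_*=\kappa/(2-\kappa)$, the value of $X$ at $\rho=1-\kappa/2$. Split the pressure as $\eps^2p=\pi+\varpi$, where
\[
\pi=\eps^2\Big(\frac1X-\frac1{X_*}\Big)_+,\qquad|\varpi|+|\partial_\rho\varpi|\le C\eps^2 ,
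\]
and put $e=\int_X^\infty\pi\,dX$. From now on $\pi$ always denotes this pressure. The equations become
\begin{equation}\label{Lag}
r_t=u,\quad r^2r_m=v,\quad v_t=j_m=vd,\quad u_t=r^2(\Sigma-\pi)_m,\qquad\Sigma=\nu d-\varpi .
\end{equation}
Since $v>1$, we have $r^3\ge3m$. The function $B=\nu(\log\rho)_m$ satisfies
\begin{equation}\label{Beq}
(B+u/r^2)_t=-\eps^2p_m-2u^2/r^3 .
\end{equation}
Energy bounds will be written in the form
\begin{equation}\label{En}
\sup_t\int_0^\infty(u^2+e)\,dm+\nu\iint(r^2u_r^2+u^2+r^2d^2)\,dr\,dt\le\mathcal E .
\end{equation}

\begin{Lemma}\label{Lenergy}
In the case \eqref{orig}, the bound \eqref{En} holds for $t<\min\{T^*,1\}$ with $\mathcal E=CF^2$.
\end{Lemma}
\begin{proof}
The function $H=\rho\log(\rho/\bar\rho)-\rho+\bar\rho$ is comparable to $(\rho-\bar\rho)^2$ on $[0,1]$, and
\[
\frac d{dt}\int\Big(\frac12\rho u^2+\rho e+\eps^2H\Big)r^2dr+\int d^2r^2dr=\int\big(\varpi(\rho)-\varpi(\bar\rho)-\eps^2(\rho-\bar\rho)\big)d\,r^2dr .
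\]
Initially $e=0$. Apply Gronwall's inequality, and note that $\int d^2r^2dr=\int(r^2u_r^2+2u^2)dr$.
\end{proof}

For a Lipschitz weight $\chi(m)$ we define
\[
\Psi[\chi]=-\int_0^\infty\chi\frac u{r^2}\,dm ,\qquad\text{and we put}\qquad\chi_a=(1-m/a)_+ .
\]
By \eqref{Lag}, if $\chi$ has compact support, then
\begin{equation}\label{vir0}
\frac d{dt}\Psi[\chi]=2\int\chi\frac{u^2}{r^3}dm+\int\chi'(\Sigma-\pi)dm+\chi(0)(\Sigma-\pi)|_{m=0}.
\end{equation}

\begin{Lemma}\label{Lvir}
Let a solution on $[0,T)$, $T\le1$, satisfy \eqref{En}. Assume that $\kappa/2\le\rho\le1-\kappa/2$ at $m=0$ for all $t$, and that $\rho\ge\kappa/2$ on $[0,a]$ at $t=0$. If $\chi$ is supported in $[0,a]$ and $t_1<t_2<T$, then
\begin{equation}\label{vir}
\Big|\Psi[\chi]\big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int\Big(2\chi\frac{u^2}{r^3}-\chi'\pi\Big)dm\,dt\Big|\le\Delta_\chi:=C_\chi\Big(\nu\log\Big(2+\frac{\mathcal E}\nu\Big)+\eps^2\Big).
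\end{equation}
Moreover,
\begin{equation}\label{virup}
\Psi[\chi_a](t)\le\frac{2a^{2/3}}{T-t}+\Delta_{\chi_a}.
\end{equation}
\end{Lemma}
\begin{proof}
We have $|j|\le r^{3/2}\|d\|_{L^2(r^2dr)}$, so $|\partial_tr^{3/2}|\le C\|d\|_{L^2(r^2dr)}$. Hence $r(a,t)^3\le C_a(1+\mathcal E/\nu)$. Jensen's inequality gives $0\le\int_0^a\log v\,dm\le C_a\log(2+\mathcal E/\nu)$. Since $\Sigma=\nu(\log v)_t+O(\eps^2)$ and $\pi=0$ at $m=0$, \eqref{vir} follows from \eqref{vir0}.

The potential $S=\int\chi_ar^{-1}dm$ satisfies $0<S\le2a^{2/3}$ and $S'=\Psi[\chi_a]$. By \eqref{vir}, $\Psi[\chi_a](t_2)\ge\Psi[\chi_a](t)-\Delta_{\chi_a}$ for $t_2>t$. Integrating over $t_2\in(t,T)$ gives \eqref{virup}.
\end{proof}

The next two lemmas concern the core in the case \eqref{orig}. We label the particles by their initial radius $y$, so that $dm=\rho_0y^2dy$. Let
\[
\phi=\log\frac\rho{\rho_0},\qquad\mathcal B(l,t)=\int_0^l\rho_0u^2(y,t)\,dy+\frac12\int_0^t\!\!\int_0^l\Big(u_y^2+\frac{u^2}{y^2}\Big)dy\,ds .
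\]
Fix a small constant $\delta_0\le\kappa/2$. If $|\phi|\le\delta_0$ on $[0,z]$, then on this interval $\kappa/2\le\rho\le1-\kappa/2$, and both $r/y$ and $r_y$ equal $1+O(\delta_0)$.

The first lemma says that a front cannot cross a layer without dissipating energy in it.

\begin{Lemma}\label{Lcore}
Let $0<\theta<1/5$. There are positive constants $\epsilon_0$, $l_*$, $C_2$, depending only on $\kappa,N,p_0,\theta$, such that the following holds. Let $l\le l_*$, $l'=\theta l$, $0<\tau\le l^{2+\sigma}$ and $t_0\le t_1\le t_0+\tau$ with $t_1<T^*$. Assume that $|\phi(\cdot,t_0)|\le\delta_0/4$ on $[0,l]$, that $\mathcal B(l,t_0)\le N+1$, and that
\begin{equation}\label{smalld}
\int_{t_0}^{t_1}\!\!\int_{2l'}^{4l'}d^2\,dy\,dt\le\epsilon_0\frac{l^3}{\tau^2}.
\end{equation}
Then $|\phi(y,t)-\phi(y,t_0)|\le C_2l^{1/2}$ on $[0,l']\times[t_0,t_1]$, and $\mathcal B(l',t_1)\le\mathcal B(l,t_0)+C_2l^{1/2}$.
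\end{Lemma}
\begin{proof}
\emph{A weighted inequality.} Suppose that $|\phi|\le\delta_0$ on $[0,z]$, and let $\omega>0$ be Lipschitz. Multiply $\rho_0y^2u_t=r^2(d-\eps^2p)_y$ by $2\omega u/y^2$ and integrate by parts. Apart from the boundary term and the terms containing $\omega_y$ or $p$, the right side equals
\[
-2\int_0^z\omega u_y\Big(u_y+\frac{2u}y\Big)dy+O(\delta_0)\,\mathcal G[\omega],\qquad\mathcal G[\omega]=\int_0^z\omega\Big(u_y^2+\frac{u^2}{y^2}\Big)dy .
\]
Another integration by parts gives $\int2\omega uu_y/y\ge\int\omega u^2/y^2-\int|\omega_y|u^2/y$. Therefore, for small $\delta_0$,
\begin{equation}\label{wen}
\frac d{dt}\int_0^z\rho_0\omega u^2dy+\mathcal G[\omega]\le\int_0^z\Big(\rho_0\omega_t+C\frac{\omega_y^2}\omega\Big)u^2dy+C\int_0^z\omega\,dy+C\omega|u|(|d|+1)\big|_{y=z}.
\end{equation}

\emph{A retreating boundary.} We choose a large constant $C_1$, then a small $\epsilon_1$, and finally $l_*\le\epsilon_1$ small. The constants $C$ below do not depend on $\epsilon_1$. Put
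\[
\ell=\frac\tau{\epsilon_1l'},\qquad h=\frac\ell{\epsilon_1},\qquad\epsilon_0=\frac12(\epsilon_1\theta)^3 .
\]
Since $\tau\le l^{2+\sigma}$, we may assume that $h<1/3$ and $\ell\log(1/h)\le l'$.

Divide $[t_0,t_1]$ into consecutive intervals $I_k=[s_k,s_{k+1}]$ of length $\ell^2$, the last one possibly shorter. Let $D_k$ be the part of the integral \eqref{smalld} over $I_k$. Starting from $z_0=4l'$, use Chebyshev's inequality to choose
\[
y_k\in\Big[z_k-\ell-\frac{\ell^2D_k}{\epsilon_1},\,z_k\Big]\quad\text{with}\quad\int_{I_k}d(y_k,t)^2dt\le\frac{\epsilon_1}{\ell^2},\qquad\text{and put}\quad z_{k+1}=y_k-C_1\ell .
\]
The total retreat is at most $l'/2+(C_1+1)(\epsilon_1l'+\ell)\le l'$. So all these points lie in $[3l',4l']$, and there are at most $l'/\ell$ intervals. On $[0,y_k]\times I_k$ define
\[
\omega=\min\Big\{1,\ h\exp\Big(\frac{y_k-y}\ell-C_1\frac{t-s_k}{\ell^2}\Big)\Big\}.
\]
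This weight is nonincreasing in $t$, also when $k$ changes. It equals $1$ for $y\le l'$. It satisfies $\omega\ge e^{-C_1}h$ and $\int_0^{y_k}\omega^{-1}dy\le l+C\epsilon_1$.

\emph{The bootstrap.} Assume that $|\phi|\le\delta_0$ on this shrinking domain up to some time. Apply \eqref{wen} with $z=y_k$ and the weights $\omega^i$, $i=1,2$, and write $\mathcal N_i=\int_0^{y_k}\rho_0\omega^iu^2dy$. The boundary term is at most $C\ell^{-1}\omega^iu^2+C\ell h^i(d^2+1)$. By the trace inequality on $[y_k-\ell,y_k]$, the first of these is at most
\[
\frac12\mathcal G[\omega^i]+C\ell^{-2}\int_{\{\omega<1\}}\omega^iu^2dy ,
\]
with $C$ independent of $C_1$. For large $C_1$ the term with $\omega_t$ absorbs this integral and the term with $\omega_y$. We obtain
\[
\mathcal N_i'+\frac12\mathcal G[\omega^i]+\frac1{\ell^2}\int_{\{\omega<1\}}\rho_0\omega^iu^2dy\le C+C\ell h^i\,d(y_k,t)^2 .
\]
For $i=2$, the last term contributes at most $C\ell/\epsilon_1$ on each $I_k$. Thus
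\begin{equation}\label{N2}
\mathcal N_2(t)+\frac12\int_{t_0}^t\mathcal G[\omega^2]\,ds\le\mathcal N_2(t_0)+C\tau+Cl/\epsilon_1\le C .
\end{equation}
For $i=1$ we get $\mathcal N_1'+\ell^{-2}\mathcal N_1\le\ell^{-2}\mathcal N_2+C+C\ell h\,d^2$. The last term contributes at most $C$ on each $I_k$, and the damping factor over $I_k$ is $e^{-1}$. Hence $\mathcal N_1\le C$. It follows that
\[
\int_0^{y_k}|u|\,dy\le C(l+\epsilon_1)^{1/2},\qquad\int_{t_0}^t\!\int_0^{y_k}\frac{u^2}y\,dy\,ds\le Cl+\frac{C\tau}{hl'}\le Cl+C\epsilon_1^2 .
\]
Over $[0,l']$ the same two integrals are at most $Cl^{1/2}$ and $Cl$.

Write $[\phi]=\phi(\cdot,t)-\phi(\cdot,t_0)$. Integrating \eqref{Beq} in $m$ and $t$ gives
\[
\big|[\phi](y)-[\phi](0)\big|\le C\tau+C\max_{s=t_0,t}\int_0^y|u(z,s)|\,dz+C\int_{t_0}^t\!\int_0^y\frac{u^2}z\,dz\,ds .
\]
Since $\phi_t=-d$, the mean of $|[\phi]|$ over $[0,l']$ is at most $C(\tau/l')^{1/2}\le Cl^{1/2}$ by \eqref{N2}. Therefore $|[\phi]|\le Cl^{1/2}$ on $[0,l']$, and $|[\phi]|\le C(l+\epsilon_1)^{1/2}\le\delta_0/4$ on $[0,y_k]$. This improves the assumption to $|\phi|\le\delta_0/2$, so the estimates hold up to $t_1$. The bound on $\mathcal B$ follows from \eqref{N2}.
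\end{proof}

\begin{Lemma}\label{Lgrad}
Let $l,t\le1$. If $|\phi|\le\delta_0$ on $[0,l]\times[0,t]$ and $\mathcal B(l,t)\le N+1$, then $\|(\log\rho)_y(\cdot,t)\|_{L^2(0,l)}\le C$.
\end{Lemma}
\begin{proof}
It is enough to use \eqref{Beq}. After multiplication by $\rho_0y^2$ and integration in time, it gives, for $s\le t$,
\[
|(\log\rho)_y(s)|\le C\big(|\rho_0'|+|u_0|+|u(s)|\big)+C\int_0^s\Big(|(\log\rho)_y|+\frac{u^2}y\Big)ds' .
\]
Here $u^2/y\le\int_0^lu_y^2dy$, and $\int_0^t\|u\|_{L^2(0,l)}ds\le C$. Take $L^2$ norms and apply Gronwall's inequality in integral form.
\end{proof}

The following proposition supplies the hypothesis \eqref{smalld}.

\begin{Proposition}\label{P}
There are $D>1$ and $\theta\in(0,1/5)$, depending only on $\kappa$, with the following property. Put
\[
M=\kappa D^3/3,\qquad m_0=\kappa(\theta D)^3/3,\qquad m_1=22(\theta D)^3 .
\]
Given $C_0$ and $\epsilon>0$, there is $\nu_0>0$ such that the conclusion below holds for $\nu\le\nu_0$. Let a smooth solution of \eqref{Lag} on $[0,1)$ satisfy \eqref{En}, let $\bar t\le1-\theta^{2+\sigma}$, and assume:
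\begin{itemize}
\item[(a)] $1\le\mathcal E\le C_0\nu^{-1/\sigma}$ and $\eps\mathcal E\le C_0\nu$;
\item[(b)] $\int_0^M(u^2+m^{4/3}B^2)m^{-2/3}dm\le C_0\nu^2$ at $t=0$;
\item[(c)] $\kappa/2\le\rho\le1-\kappa/2$ on $[0,M]\times\{0\}$, on $\{0\}\times[0,1)$ and on $[0,m_0]\times[0,\bar t]$.
\end{itemize}
Then $\displaystyle\nu\int_0^{\bar t}\!\int_{m_0}^{m_1}d^2\,dm\,dt\le\epsilon$.
\end{Proposition}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
We work in the case \eqref{orig}. Let $T_*$ be the supremum of the times $t<\min\{T^*,1\}$ such that $|\phi(0,s)|\le\delta_0$ for all $s\le t$. Since $r^3\ge3m$, the Cauchy--Schwarz inequality gives
\[
\big|F-\Psi[\chi_a](0)\big|\le C\sqrt N\,F\,a^{-1/6}\le F/2
\]
for a fixed large $a$. Lemmas \ref{Lenergy} and \ref{Lvir} yield $F/2\le2a^{2/3}/T_*+C\log(2+F)$. Hence, for large $F_*$,
\begin{equation}\label{Tstar}
T_*\le C/F<1 .
\end{equation}
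It remains to show that $T_*=T^*$.

Take $\theta$ and $D$ from Proposition \ref{P}, and set
\[
l_k=\theta^kl_0,\qquad\tau_k=\theta^{(2+\sigma)k}T_*,\qquad t_k=T_*-\tau_k .
\]
Fix $l_0\le l_*$ so small that $C_2\sum_kl_k^{1/2}\le\delta_0/4$. For large $F_*$ we have $\tau_k\le l_k^{2+\sigma}$ for all $k$. We claim that
\begin{equation}\label{ind}
|\phi|\le C_2\sum_{i<k}l_i^{1/2}\ \text{ on }[0,l_k]\times[0,t_k],\qquad\mathcal B(l_k,t_k)\le N+C_2\sum_{i<k}l_i^{1/2}.
\end{equation}
For $k=0$ this follows from \eqref{H}. Assume it for some $k$. Let $t^\sharp$ be the largest time in $[t_k,t_{k+1}]$ such that $|\phi|\le\delta_0$ on $[0,l_{k+1}]\times[t_k,t^\sharp]$. Move the origin of time to $t_k$, and rescale with $\Lambda=l_k/D$ and $\tau=\tau_k$. The new parameters satisfy
\[
\nu=\tau_k/\Lambda^2\le C\theta^{\sigma k}/F,\qquad\eps\le\Lambda\nu .
\]
The new energy is at most $CF^2\nu^2/\Lambda\le C/\Lambda=:\mathcal E$. So (a) holds with a constant $C_0$ independent of $k$ and $F$. Condition (b) follows from \eqref{ind} and Lemma \ref{Lgrad}. Condition (c) holds with $\bar t=(t^\sharp-t_k)/\tau_k$, by \eqref{ind} and the definitions of $T_*$ and $t^\sharp$.

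The particles with $2l_{k+1}\le y\le4l_{k+1}$ have rescaled masses in $[m_0,m_1]$. If $F_*$ is large, then $\nu\le\nu_0$ for every $k$, and Proposition \ref{P} gives
\[
\int_{t_k}^{t^\sharp}\!\!\int_{2l_{k+1}}^{4l_{k+1}}d^2\,dy\,dt\le C\epsilon\,\frac{\Lambda^3}{\tau_k^2}.
\]
For a suitable $\epsilon$ this is \eqref{smalld}. Lemma \ref{Lcore} now gives $|\phi|\le\delta_0/4$ on $[0,l_{k+1}]\times[t_k,t^\sharp]$. Hence $t^\sharp=t_{k+1}$, and \eqref{ind} holds for $k+1$.

Thus $|\phi(0,t)|\le\delta_0/4$ for all $t<T_*$. If $T_*<T^*$, this contradicts the definition of $T_*$, because $\phi$ is continuous and $T_*<1$. So $T^*=T_*$, and Theorem \ref{T1} follows from \eqref{Tstar}. For $t\in[t_k,t_{k+1}]$ we have $l_{k+1}\ge\theta l_0(1-t/T^*)^{1/(2+\sigma)}$. Hence \eqref{ind} also proves Theorem \ref{T2}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor}.}
For the data in (i), $F$ is a positive multiple of $K$ and $E=O(K^2)$. Choose $L$ so that $\mathbf w=0$ for $r\le L$. Then \eqref{H} holds with strict inequalities for some $\kappa$ and $N$ independent of $K\ge1$. All the quantities involved are continuous in $H^4$. For (ii), note that $F$ and $E/L$ do not depend on $L$, and apply Theorem \ref{T1} with a fixed multiple of $L$.\qed

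\section{The Proof of Proposition \ref{P}}

Consider a sequence of solutions that satisfy the assumptions with $\nu\to0$. It suffices to show that the dissipation in question tends to zero along a subsequence. We omit the index of the sequence and write $o(1)$ for quantities that tend to zero along it.

Unless stated otherwise, times lie in $[0,\bar t]$, and $\iint$ denotes integration in $m$ and $t$. Constants $C$ may depend on $\kappa,p_0,\theta,C_0$, whereas $c(\kappa)>0$ depends only on $\kappa$. By (a), $\eps\le C\nu$, and $\Delta_\chi=o(1)$ in Lemma \ref{Lvir} for each fixed $\chi$.

We take $\theta$ so small that $m_1<1/8$. Let $\iota(m)$ be the square of a nondecreasing Lipschitz function that vanishes for $m\le m_0/2$ and equals $1$ for $m\ge m_0$. By (c), $\pi=0$ wherever $\iota<1$. We also put
\[
\zeta=(2-m)_+,\qquad w=\sqrt{2e},\qquad\delta=\sqrt\nu .
\]

\medskip
{\it Step 1. Uniform bounds}

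\begin{Lemma}\label{L41}
If $D=D(\kappa)$ is large, then $r(3,t)\le M$ and
\begin{equation}\label{basic}
\iint_{m<3}(u^2+\pi)\le C,\qquad\iint_{m<3}e\le C\eps .
\end{equation}
Moreover, for each fixed $a\le M$,
\begin{equation}\label{upper}
\Psi[\iota\chi_a](t)\le\frac{2a^{2/3}}{1-t}+o(1).
\end{equation}
\end{Lemma}
\begin{proof}
By (b), $\Psi[\chi](0)=o(1)$ for each weight $\chi$ supported in $[0,M]$. So \eqref{vir} gives $\Psi[\chi_M]\ge-o(1)$, and
\[
3+\frac M{r(3,t)}\ge\int\frac{\chi_M}{r(m,t)}\,dm\ge\int\frac{\chi_M}{r(m,0)}\,dm-o(1)\ge c(\kappa)M^{2/3}-o(1).
\]
Choose $D$ so that $M\ge6$ and $c(\kappa)M^{2/3}\ge5$. Then $r(3,t)\le M$. The first bound in \eqref{basic} follows from \eqref{vir} and \eqref{virup} with $a=M$. The second follows from
\[
e\le\eps^2\log(1+X_*\pi/\eps^2)\le C\eps\sqrt\pi .
\]
Finally, $\pi=0$ on the support of $(1-\iota)\chi_a$. Hence $\Psi[(1-\iota)\chi_a]\ge-o(1)$, and \eqref{virup} gives \eqref{upper}.
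\end{proof}

On $[m_0/4,3]$ we now have $C^{-1}\le r\le C$ and $\int v\,dm\le C$. The next lemma controls the errors that viscosity will produce in the entropy inequalities.

\begin{Lemma}\label{L42}
Let $\mathcal R=\nu^{-1}\eps^4v+|\Sigma|w+\delta^{-1}|\Sigma|\,\pi|v_m|$. Then $\iint_{m_0/2<m<2}\mathcal R=o(1)$.
\end{Lemma}
\begin{proof}
By \eqref{En}, $\iint_{m<3}\Sigma^2\le C\nu\mathcal E$. Together with \eqref{basic} and (a), this gives $\iint|\Sigma|w\le C(\nu\mathcal E\eps)^{1/2}\le C\nu$. The first term of $\mathcal R$ is clearly negligible.

For the last term, let $\vartheta$ be a Lipschitz cutoff that equals $1$ on $[m_0/2,2]$ and is supported in $[m_0/4,3]$. From \eqref{Beq} and $B_t=-\nu d_m$ we get
\[
\frac d{dt}\int\vartheta^2\Big(\frac{B^2}2+\frac{Bu}{r^2}\Big)+\eps^2\int\vartheta^2Bp_m=\nu\int d\Big(\frac{\vartheta^2u}{r^2}\Big)_m-2\nu\int\log v\,\Big(\frac{\vartheta^2u^2}{r^3}\Big)_m .
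\]
The right side is at most $C\nu(1+\|\vartheta\log v\|_\infty)\int(r^2u_r^2+u^2)dr$. On the left,
\[
\eps^2Bp_m\ge\frac{\nu\eps^2v_m^2}{vX^2}-\frac{C\eps^2}\nu B^2 .
\]
Let $\Theta=\nu^{-1}\sup_t\|\vartheta B\|_{L^2}$. Near a point $m$ with $\vartheta(m)>0$, the function $\log v$ varies by at most $2$ on an interval of length $C^{-1}\vartheta(m)^2/(1+\Theta^2)$. Since $\int v\,dm\le C$, it follows that $\|\vartheta\log v\|_\infty\le C\log(2+\Theta)$. Using (b), \eqref{En} and $\eps^2/\nu=o(1)$, we obtain
\[
\nu^2\Theta^2+\nu\eps^2\iint\vartheta^2\frac{v_m^2}{vX^2}\le C\mathcal E\log(2+\Theta).
\]
By (a) this forces $\log(2+\Theta)\le C\log(1/\nu)$. Now $\pi\le\eps^2/X$, and $v\le C$ on the support of $\pi$. Therefore
\[
\iint|\Sigma|\,\pi|v_m|\le C\eps\Big(\frac1\nu\iint\Sigma^2\Big)^{1/2}\Big(\nu\eps^2\iint\vartheta^2\frac{v_m^2}{vX^2}\Big)^{1/2}\le C\eps\mathcal E\sqrt{\log\frac1\nu}\le C\nu\sqrt{\log\frac1\nu}.
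\]
This is $o(\delta)$.
\end{proof}

\medskip
{\it Step 2. Entropy inequalities}

\medskip
Let $\xi_s=\pm1$ be the symmetric Markov process that changes sign at rate $1/2$, and put $Z_s=\eps\int_0^s\xi$. Kac's formula \cite{Kac} states that $W(s,u)=\E f(u+Z_s)$ solves
\[
W_{ss}+W_s=\eps^2W_{uu},\qquad W(0,u)=f(u),\quad W_s(0,u)=0 .
\]
Given $X$, let $s=\log_+(X_*/X)$ and $Z=Z_s$. Let $\tilde Z=Z_{s-\varsigma}$, where $\varsigma$ is an independent standard exponential variable conditioned to be less than $s$. For $s=0$ put $\tilde Z=0$. In the variable $X$ the telegraph equation reads $W_{XX}=\eps^2X^{-2}W_{uu}$ for $X<X_*$. The definition of $\tilde Z$ and one integration in $X$ give
\begin{equation}\label{kernel}
\partial_X\big(\pi\,\E f(u+\tilde Z)\big)=\pi'(X)\,\E f(u+Z),\qquad\partial_X\E f(u+Z)=-\pi\,\E f''(u+\tilde Z).
\end{equation}
Both random variables are bounded and symmetric. Taking $f=u^2$ gives $\E\tilde Z^2\le\E Z^2=w^2=2\eps^2(s-1+e^{-s})$.

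\begin{Lemma}\label{L43}
Let $G=\E(u+\tilde Z)_+$. For all $\Lambda\ge1$ and $\epsilon>0$,
\begin{align}
\E\big[\tilde Z_+\mathbf 1_{u+\tilde Z>0}\big]&\le\Lambda G+Ce^{-\Lambda/2}w+C_\Lambda\eps,\label{G1}\\
w&\le\epsilon|u|+C_\epsilon(G+\eps),\label{G2}
\end{align}
where $C_\Lambda$ is nondecreasing in $\Lambda$.
\end{Lemma}
\begin{proof}
For bounded $s$ we have $w\le C\eps$, and both inequalities are trivial. As $s\to\infty$, $Z/w$ converges in law to a standard normal variable $\mathsf N$, as one sees by taking $f=e^{iku}$ in the telegraph equation. The same is true of $\tilde Z/w$, because $|\tilde Z-Z|\le\eps\varsigma$. The second moments are bounded. Hence, uniformly in $z\ge0$,
\[
\E[\tilde Z/w;\ \tilde Z/w>z]\to\varphi(z),\qquad\E(\tilde Z/w-z)_+\to\E(\mathsf N-z)_+ ,
\]
where $\varphi$ is the normal density. The classical bound $z\,\mathbb P(\mathsf N>z)\le\varphi(z)(z^2+2)/(z^2+3)$ gives $\varphi(z)\le(z^2+3)\E(\mathsf N-z)_+$. So $\varphi(z)\le\Lambda\E(\mathsf N-z)_++Ce^{-\Lambda/2}$. Taking $z=-u/w$ proves \eqref{G1} for $u<0$ and large $s$. For $u\ge0$ its left side is at most $G$.

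If $w>\epsilon|u|$ and $s$ is large, then $G\ge\frac12w\,\E(\mathsf N-1/\epsilon)_+$. This proves \eqref{G2}.
\end{proof}

\begin{Lemma}\label{L44}
Let $g\ge0$ be smooth, with $0\le g''\le1$, $|g'''|\le C/\delta$ and $(g')^2\le2gg''$. Put $J=j+r^2Z$, $\tilde J=j+r^2\tilde Z$, and
\[
\begin{gathered}
\eta=r^{-4}\E g(J),\qquad q=\pi\,\E g'(\tilde J),\\
S=\frac{2v}r\pi\,\E[\tilde Zg''(\tilde J)],\qquad S^*=\frac{2u}{r^5}\E[Jg'(J)-2g(J)] .
\end{gathered}
\]
Then, for a weight $\chi\ge0$ on an interval $[a,b]\subset[m_0/2,2]$,
\begin{multline}\label{ent}
\int_a^b\chi\Big(\eta_t+\frac\nu2vd^2\,\E g''(J)\Big)dm\le\Big[\chi\big(\Sigma\,\E g'(J)-q\big)\Big]_a^b\\
+\int_a^b\Big(\chi'q+\chi S+\chi S^*+4\nu\frac{(\chi')^2}\chi\E g(J)+C\chi\mathcal R\Big)dm .
\end{multline}
\end{Lemma}
\begin{proof}
By \eqref{Lag} and \eqref{kernel},
\[
\eta_t=-\pi\,\E g''(\tilde J)\,j_m+\E g'(J)\,(\Sigma-\pi)_m+S^*,\qquad q_m=\pi_m\E g'(J)+\pi\,\E g''(\tilde J)\,j_m+S .
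\]
Thus $\eta_t+q_m=S+S^*+\E g'(J)\,\Sigma_m$. Multiply by $\chi$, integrate by parts, and use
\[
\partial_m\E g'(J)=vd\,\E g''(J)+\frac{2v}r\E[Zg''(J)]-r^4\pi v_m\E g'''(\tilde J).
\]
After multiplication by $\Sigma$, the last two terms are bounded by $C\mathcal R$. For the first we use $-\Sigma vd\le-\frac34\nu vd^2+\varpi^2v/\nu$. Finally, $|\E g'|^2\le2\,\E g\,\E g''$ gives
\[
|\chi'\Sigma\,\E g'|\le\frac{\chi\Sigma^2}{8\nu}\E g''+4\nu\frac{(\chi')^2}\chi\E g ,
\]
and $\Sigma^2\le2\nu^2vd^2+2\varpi^2$.
\end{proof}

\medskip
{\it Step 3. The fluid does not rebound}

\medskip
A hat denotes evaluation at a second particle $\hat m$, at the same time.

\begin{Lemma}\label{L45}
We have
\begin{equation}\label{mono}
\sup_t\int\iota\zeta^2u_+^2\,dm=o(1),\qquad\sup_t\int_{m<\hat m}\iota\,\hat\zeta^3(\hat j-j)_+^2\,dm\,d\hat m=o(1).
\end{equation}
There is a constant $C_*$ such that
\begin{equation}\label{bdd}
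\sup_t\int_0^{3/2}\iota\,(|u|-C_*)_+^2\,dm=o(1).
\end{equation}
If $\vartheta$ is Lipschitz and supported in $[m_0/2,b]$, with $b\le3/2$, then
\begin{equation}\label{diss}
\nu\iint\vartheta^2vd^2\le C_\vartheta\iint_{m_0<m<b}\pi+o(1).
\end{equation}
\end{Lemma}
\begin{proof}
Let $g(x)=\frac12\int_0^1(x-\delta z)_+^2\varrho(z)\,dz$, where $\varrho$ is a smooth probability density supported in $(0,1)$. This function is admissible in Lemma \ref{L44}. Its derivative is convex, and
\begin{equation}\label{gprop}
(x-\delta)_+\le g'\le x_+,\qquad g''\le\mathbf 1_{x>0},\qquad0\le xg'-2g\le\delta g' .
\end{equation}
Introduce
\[
\mathcal U=\sup_t\int\iota\zeta^2u_+^2\,dm,\qquad\mathcal X=\iint\zeta^2\pi w,\qquad\mathcal Y=\iint\zeta^2\pi|u| .
\]

\emph{Outward velocities.} Apply \eqref{ent} on $[m_0/2,2]$ with
\[
\chi=\iota\zeta^2e^{\Lambda(m)/4},\qquad\Lambda(m)=\Lambda_0(2/m)^k,\qquad k=4v_*+8,
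\]
where $v_*=1+X_*$ and $\Lambda_0\ge1$. On the support of $\pi$ we have $\iota=1$, $v\le v_*$ and $\chi'\le-k\Lambda\chi/(4m)$. Also $q\ge0$ and $r^2\pi G\le q+\delta\pi$. By \eqref{G1} and $r^3\ge3m$,
\[
\chi'q+\chi S\le-\chi q+Ce^{-\Lambda_0/4}\zeta^2\pi w+o(1)\,\pi .
\]
By \eqref{gprop}, $|S^*|\le C\delta(u^2+w^2)$. The ratio $(\chi')^2/\chi$ is bounded, and $\E g(J)\le C(u^2+w^2)$. So the remaining terms in \eqref{ent} integrate to $o(1)$, by \eqref{basic} and Lemma \ref{L42}. The initial value of $\int\chi\eta$ is $o(1)$ by (b) and (c). Since $\eta\ge r^{-4}g(j)$, we obtain for each fixed $\Lambda_0$
\[
\mathcal U+\iint\zeta^2\pi G\le Ce^{-\Lambda_0/4}\mathcal X+o(1),
\]
with $C$ independent of $\Lambda_0$. Combine this with \eqref{G2} and $G\ge u_+$, and take $\Lambda_0$ large in terms of $\epsilon$. For every $\epsilon>0$ we get
\begin{equation}\label{out}
\mathcal X+\mathcal U+\iint\zeta^2\pi u_+\le C\epsilon\,\mathcal Y+o(1),
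\end{equation}
with $C$ independent of $\epsilon$.

\emph{Doubling the variables.} Let $\alpha=\iota/\zeta$ and $\beta=\zeta^3$. With independent random variables at the two particles, put
\[
\mathcal D(t)=\int_{m_0/2<m<\hat m<2}\alpha\hat\beta\,(r\hat r)^{-4}\,\E g(\hat J-J)\,dm\,d\hat m .
\]
Then $\mathcal D(0)=o(1)$. To differentiate $\mathcal D$, apply \eqref{ent} in $m\in[m_0/2,\hat m]$ to the function $g(\hat J-\cdot)$, and in $\hat m\in[m,2]$ to the function $g(\cdot-J)$. On the domain of integration,
\[
\alpha\hat\beta\le\hat\iota\hat\zeta^2\le\zeta^2,\qquad\frac{(\alpha')^2}\alpha\hat\beta+\alpha\frac{(\hat\beta')^2}{\hat\beta}\le C .
\]
So the terms containing $\nu$ or $\mathcal R$ on the right of \eqref{ent} contribute $o(1)$. The other terms are as follows.
\begin{itemize}
\item The boundary terms occur only at $m=\hat m$, where $j=\hat j$. They are bounded by $C\zeta^2(\pi+|\Sigma|)w$, and so contribute at most $C\mathcal X+o(1)$.
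\item The terms $S$ are bounded by $C\pi w$ and $C\hat\pi\hat w$. They contribute at most $C\mathcal X$.
\item The flux term in $\hat m$ is nonpositive, since $\beta'\le0$ and $g'\ge0$. By Jensen's inequality, the flux term in $m$ is at most $-\alpha'\hat\beta\,\hat r^{-4}\pi(\hat j-j-\delta)_+$.
\item By \eqref{gprop}, the two terms $S^*$ add up to
\[
2(r\hat r)^{-4}\,\E\Big[g'(\hat J-J)\Big(j\hat j\,(\hat r^{-3}-r^{-3})+O\big(|\hat u||Z|+|u||\hat Z|+\delta|u|+\delta|\hat u|\big)\Big)\Big].
\]
\end{itemize}
In the last expression $\hat r>r$, so the main term is nonpositive unless $j\hat j<0$. Moreover $g'(\hat J-J)\le C(u_-+\hat u_++|Z|+|\hat Z|)$, where $u_-=\max\{-u,0\}$. The expression is therefore bounded by three groups of terms.

The first group is $C(u^2\hat u_++|u|\hat u_+^2)$. It contributes at most $C(\mathcal U^{1/2}+\mathcal U)$, by \eqref{basic}. The second consists of $\delta$ times quadratic terms, and contributes $o(1)$. The third consists of cubic monomials in $|u|,w,|\hat u|,\hat w$ that contain $w$ or $\hat w$ and have degree at most two in each particle. With norms in $L^2(m_0/2,2)$, these contribute at most
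\[
C\int_0^{\bar t}\|w\|\,(\|u\|+\|w\|)^2dt\le C\sqrt{\mathcal E\eps}=o(1),
\]
by \eqref{En}, \eqref{basic} and (a). Altogether,
\begin{multline}\label{dbl}
\sup_t\int_{m<\hat m}\alpha\hat\beta(\hat j-j)_+^2\,dm\,d\hat m+\int_0^{\bar t}\!\!\int_{m<\hat m}\alpha'\hat\beta\,\pi(\hat j-j)_+\,dm\,d\hat m\,dt\\
\le C(\mathcal X+\mathcal U+\mathcal U^{1/2})+o(1).
\end{multline}

\emph{Closing the estimates.} By \eqref{upper} with $a=2$,
\begin{equation}\label{L1}
\int\iota\zeta\frac{|u|}{r^2}\,dm=2\Psi[\iota\chi_2]+2\int\iota\zeta\frac{u_+}{r^2}\,dm\le C(1+\mathcal U^{1/2}).
\end{equation}
For $m>m_0$ we have $\alpha'=\zeta^{-2}$, $\int_m^2\alpha'\hat\beta\,d\hat m=\zeta^2/4$ and $\alpha'\hat\beta\le\hat\zeta$. Also $j_-\le(\hat j-j)_++|\hat j|$. Thus \eqref{dbl} and \eqref{L1} give, for $b\le2$,
\begin{equation}\label{flux}
\iint_{m<b}\zeta^2\pi u_-\le C(1+\mathcal U^{1/2})\iint_{m_0<m<b}\pi+C(\mathcal X+\mathcal U+\mathcal U^{1/2})+o(1).
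\end{equation}
Take $b=2$ and use \eqref{basic} and \eqref{out}. This gives $\mathcal Y\le C+C\epsilon\mathcal Y$, so $\mathcal Y$ is bounded. Since $\epsilon$ is arbitrary, the left side of \eqref{out} is $o(1)$. Now \eqref{mono} follows from \eqref{dbl}.

Averaging $j_-\le(\hat j-j)_++|\hat j|$ over $\hat m\in(3/2,7/4)$, and using \eqref{mono} and \eqref{L1}, gives \eqref{bdd}.

Finally, apply \eqref{ent} with $g(x)=x^2/2$ and $\chi=\vartheta^2$. Then $S=S^*=0$ and $q=\pi j$. The flux is estimated by \eqref{out} and \eqref{flux}, which proves \eqref{diss}.
\end{proof}

\medskip
{\it Step 4. The limit flow}

\medskip
Extend each solution to $t\le1$ by keeping $r$ fixed after $\bar t$ and setting $u=\pi=0$ there. All the identities below are applied only up to the time $\bar t$. Let $V=r^3/3-m$, so that $V_m=X$ and $V_t=j$.

On $m_0/2<m<3/2$, the function $V$ is bounded and increasing in $m$, and $V_t$ is bounded in $L^2$. After passing to a subsequence, $\bar t\to t_\infty$, $V\to\bar V$ in $C([0,1];L^1)$, and $j\rightharpoonup\bar j$ in $L^2$. By \eqref{mono} and \eqref{bdd}, $\bar j$ is bounded, nonpositive and nonincreasing in $m$. Hence $\bar X=\bar V_m\ge0$ is nonincreasing in $t$, and by (c)
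\[
X_*\le\bar X(\cdot,0)\le2/\kappa,\qquad\bar X\ge X_*\ \text{ for }m<m_0 .
\]
In particular $\bar V$ is Lipschitz. By monotonicity, the convergence of $V$ is then locally uniform in $m$ and uniform in $t$.

The next lemma shows that a layer which is not yet packed shields everything inside it.

\begin{Lemma}\label{L46}
Let $t\in[0,1]$, and let $m_*\in(m_0/2,1)$ be a Lebesgue point of $\bar X(\cdot,t)$ with $\bar X(m_*,t)>0$. Then
\[
\sup_{s\le t}\int_0^{m_*}\iota|u|\,dm=o(1),\qquad\int_0^t\!\!\int_0^{m_*}\pi\,dm\,ds=o(1).
\]
\end{Lemma}
\begin{proof}
Fix a small $h>0$. The constants $C$ in this proof do not depend on $h$. Let $\psi(m)$ equal $1$ for $m\le m_*+2h$ and $0$ for $m\ge m_*+3h$, and be linear in between. Put
\[
P=\frac1h\int_0^t\!\!\int_{m_*+2h}^{m_*+3h}\pi\,dm\,ds .
\]
For $m'\in(m_*,m_*+h)$, use the time-dependent weight $\chi=\psi(m)\,(V(m,s)-V(m',s))_+$. Formula \eqref{vir0} acquires the additional term $\Psi[\chi_s]$, and therefore
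\[
-\int_0^t\!\!\int\chi_m\pi\le\Psi[\chi]\Big|_0^t+\int_0^t\big|\Psi[\chi_s]\big|\,ds+\int_0^t\!\!\int|\chi_m\Sigma| .
\]
For $m>m'$ we have $\chi_m=\psi X+\psi'\,(V(m)-V(m'))$. Since $\pi X\le\eps^2$, and since $\bar X$ is nonincreasing in time, the left side is at least
\[
P\int_{m_*+h}^{m_*+2h}\bar X(m,t)\,dm-o(1).
\]
We average the right side over $m'$. Its last term is $o(1)$, because $\nu\iint vd^2$ is locally bounded by \eqref{diss}. Its first term is at most $Ch^2+o(1)$, by \eqref{bdd} and the bound $\chi\le Ch+o(1)$.

For the middle term, $|\Psi[\chi_s]|\le C\int_{m'}^{m_*+3h}|u|\,|j(m)-j(m')|\,dm$. By \eqref{bdd} we may replace $|u|$ by $C_*$, with an error $o(1)$. Moreover,
\[
\int_0^t|j(m)-j(m')|\,ds\le V(m,0)-V(m',0)+2\int_0^t\big(j(m)-j(m')\big)_+ds .
\]
So by \eqref{mono} the middle term is also at most $Ch^2+o(1)$. We conclude that, for small $h$,
\[
\limsup P\le Ch/\bar X(m_*,t).
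\]

Next take $\chi=\iota\psi$ in \eqref{vir}. By \eqref{mono} and \eqref{bdd}, both $\int\chi|u|$ and $\int\chi u^2/r^3$ are at most $C\Psi[\chi]+o(1)$. Hence
\[
\Psi[\chi](s)\le C\int_0^s\Psi[\chi]\,ds'+P+o(1),\qquad s\le t .
\]
Gronwall's inequality gives the first assertion on letting $h\to0$. The second then follows from \eqref{vir} with $\chi=\iota\,(m_*-m)_+$.
\end{proof}

\medskip
{\it Step 5. Rayleigh's law}

\medskip
Define the mass and the radius of the front by
\[
f(t)=\operatorname{ess\,sup}\{m<1:\ \bar X(m,t)>0\},\qquad R(t)^3/3=f(t)+\bar V(f(t),0).
\]
Then $f$ is nonincreasing, $f(0)=1$, $f\ge m_0$, and $f\le R^3/3\le2f/\kappa$. By Lemma \ref{L46}, the limit flow is at rest in $m<f(t)$ up to time $t$. On $f(t)<m<1$ we have $\bar X=0$, so $\bar V(m,t)=\bar V(f(t),0)$ there. Since $\bar V(\cdot,0)$ is bi-Lipschitz, $f$ and $R$ are Lipschitz. In the packed shell $f(t)<m<1$, with $r$ now denoting the limit radius,
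\begin{equation}\label{shell}
dm=r^2dr,\qquad\bar j=-A(t),\qquad A\ge X_*|f'|,\qquad A\ge\frac\kappa2R^2|R'| .
\end{equation}
The last inequality follows from the previous one, because $R^2|R'|=|f'|+A$.

The weak limit of $\Psi[\iota\chi_1]$ is $\Phi=A\int_f^1\chi_1r^{-4}dm$. In \eqref{vir} with $\chi=\iota\chi_1$, the pressure term is nonnegative. By weak lower semicontinuity,
\[
\Phi'\ge2A^2\int_f^1\chi_1r^{-7}dm
\]
in the sense of distributions on $(0,t_\infty)$. For every $R_1>R$ we have
\[
2\int_R^{R_1}r^{-5}dr\ge\frac1{2R^3}\int_R^{R_1}r^{-2}dr .
\]
Since $\chi_1$ is nonincreasing, it follows from \eqref{shell} that
\[
\Phi'\ge\frac A{2R^3}\Phi\ge\frac\kappa4\frac{|R'|}R\Phi .
\]
As $\kappa/4=2\sigma$, the function $R^{2\sigma}\Phi$ is nondecreasing.

Suppose that $f(t_\infty)<1/4$. The front passes from $f=1/2$ to $f=1/4$ in time at most $1$. By \eqref{shell}, $A\ge c(\kappa)$ on a set of times of positive measure during this passage. At those times $R^{2\sigma}\Phi\ge c(\kappa)$, because $r\le M$. Hence, for almost every $t<t_\infty$ with $f(t)<1/4$,
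\begin{equation}\label{low}
c(\kappa)R^{-2\sigma}\le\Phi\le A/R .
\end{equation}
On the other hand, the limit of \eqref{upper} gives $A\int_f^a\chi_ar^{-4}dm\le2a^{2/3}/(1-t)$ for almost every $t$ and all $a\le1$. Take $a=2f$. On $(f,2f)$ we have $r^3\le2R^3$, and $f$ is comparable to $R^3$. So
\[
c(\kappa)\,\frac AR\le\frac{R^2}{1-t}.
\]
Comparing this with \eqref{low}, we find $R^{2+2\sigma}\ge c(\kappa)(1-t)$. By continuity this also holds at $t_\infty$, where $1-t_\infty\ge\theta^{2+\sigma}$. In all cases, therefore,
\[
f(t_\infty)\ge\min\Big\{\frac14,\ c(\kappa)\,\theta^{\,3\frac{2+\sigma}{2+2\sigma}}\Big\}.
\]
The exponent of $\theta$ is less than $3$, while $m_1=22(\theta D)^3$. We now fix $\theta=\theta(\kappa)$ so small that the right side exceeds $2m_1$.

The limit flow is frozen after $t_\infty$, so $f(1)=f(t_\infty)>2m_1$. Lemma \ref{L46} with $t=1$ gives $\iint_{m<2m_1}\pi=o(1)$. Finally, apply \eqref{diss} with $b=2m_1$ and $\vartheta=1$ on $[m_0,m_1]$. This yields
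\[
\nu\int_0^{\bar t}\!\!\int_{m_0}^{m_1}d^2\,dm\,dt=o(1),
\]
and Proposition \ref{P} is proved.\qed

\end{document}
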